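# Atom Number Fluctuations in Bose Gases – Noise analysis without a fitted preparation parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom number fluctuations in a Bose-Einstein condensate have to be separated from shot-to-shot variations of the prepared atom number and energy. The most complete analysis to date removes this *system shift effect* by fitting a noise parameter, using a mean-field model and an assumed temperature dependence of the signal. Here, we show that it can be removed with no fitted parameter and no equation of state, for any interaction strength. The method rests on a sum rule for the cloud size or the release energy, whose quantum correction is bounded explicitly. Furthermore, we derive the estimation errors of a large ideal gas in closed form, including bunching and energy conservation. The standard bimodal fit is shown to register only a fraction of a microcanonical fluctuation of the condensate number. Finally, we construct the image statistic of minimal variance that registers it fully and is insensitive to preparation noise.

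## I. Introduction

The atom number of a Bose-Einstein condensate (BEC) is one of the few quantities whose fluctuations depend on the statistical ensemble even in a large system [1–3]. In a harmonically trapped ideal gas, the microcanonical variance tends to 39% of the canonical one. Interactions and finite size modify this result [4–6], and accurate measurements are needed to guide theory.

The fluctuations were observed in Ref. [7] and found to lie below the canonical expectation in Ref. [8]. Vibel *et al.* [9] then analysed the technical noise. They simulated the estimation errors with independently placed atoms, and they identified a contribution from imperfect preparation, the *system shift effect*. Its size was set by a parameter $\epsilon$, fitted by combining the semi-ideal model [10] with an assumed step-like temperature dependence of the fluctuations. This lowered the estimated peak variance by 41%, to $3.7\times10^5$. The benchmark value thus depends on an assumed form of the signal being measured.

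To our knowledge, later work has not removed this dependence. The review [5] adopts the analysis of Ref. [9], and Ref. [6] notes that residual technical noise should place the data above the microcanonical prediction. Systematic errors of the mean fitted parameters were studied in Ref. [11]. The identification of bimodal weights with condensate occupations was questioned in Ref. [12], and information bounds for images of Bose gases were discussed in Ref. [13].

Here, we replace both the fit of $\epsilon$ and the simulation of atomic noise by derived results. Several of the tools are established. These are the relation between fluctuations in different ensembles [14], the adiabatic susceptibility [15], and double-commutator bounds on susceptibilities [16]. Fluctuation-dissipation relations have been proposed for thermometry [17], and energy fluctuations of scale-invariant gases have been related to their breathing mode [18]. Observables orthogonal to conserved quantities were recently proposed for high-energy collisions [19]. The new results are the elimination of the system shift effect for an interacting gas, the response of the bimodal fit, and the optimal statistic. No new data or simulations are reported.

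Section II defines the measurement. The estimation errors are derived in Sec. III, and the system shift effect is eliminated in Sec. IV. Section V combines the two, followed by a conclusion in Sec. VI and an outlook in Sec. VII.

## II. System description and data analysis

### A. Trapped gas and preparation

We consider $N$ bosons of mass $m$ with the Hamiltonian

$$H=Q+U,\qquad U=\sum_{i=x,y,z}U_i,\qquad U_i=\tfrac12m\omega_i^2\sum_j r_{j,i}^2 .\tag{1}$$

The release energy $Q$ contains the kinetic energy and a velocity-independent interaction of arbitrary strength.

The trap is the same in every run, and each run ends in equilibrium. It therefore produces a microcanonical state, with $N$ and the energy $E$ drawn from an unknown distribution. For a measured quantity $X$ with microcanonical mean $\bar X(N,E)$, the law of total variance gives

$$\operatorname{Var}X=\operatorname{Var}_{\rm mc}X+\operatorname{Var}\bar X .\tag{2}$$

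The first term is the microcanonical variance, averaged over the preparation. The second term is the preparation noise.

Detection noise is taken to be additive and independent of the atomic fluctuations, with a covariance calibrated as in Ref. [9]. It is understood to be subtracted, except in Sec. V B.

### B. Determining cloud parameters

The cloud is imaged along $y$ after a time of flight $t$. Let $\xi_x,\xi_z$ be the image coordinates in units of the thermal widths, and let $u=(\xi_x^2+\xi_z^2)/2$. We abbreviate

$$g_k=\sum_{l\ge1}\frac{e^{-lu}}{l^k},\qquad \int\psi=\int\psi\,\frac{d^2\xi}{2\pi},\qquad K=\frac{(k_BT)^3}{\hbar^3\omega_x\omega_y\omega_z}.$$

For radial functions, $\int\psi=\int_0^\infty\psi\,du$. The Bose-enhanced fit function is $Kg_2$, which contains $\zeta(3)K$ atoms.

We take the *BEC region* to be $u<u_0$ and the fitted *wings* to be $u_0<u<u_1$. The fit is treated to first order in the deviation $\psi$ of the image from its mean. Changes of the fitted centre and aspect ratio decouple by symmetry and do not affect the atom numbers. The fit then returns

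$$\Pi\psi=\alpha_1g_2+\alpha_2\,ug_1,\tag{3}$$

the least-squares projection of $\psi$ over the wings. Any positive radial fit weights are allowed.

The estimate $\hat N_0$ is the signal in the BEC region minus the extrapolated fit [7–9]. In terms of the weighted count $Y_v=\sum_jv(\xi_j)$, its fluctuation is

$$\delta\hat N_0=\delta N-\delta Y_v,\qquad \int v\psi=\int_{u>u_0}\psi+\int_{u<u_0}\Pi\psi .\tag{4}$$

The second relation defines the weight $v$, which vanishes in the BEC region. At fixed $N$, the estimate is therefore determined by the atoms outside this region.

## III. Cloud parameter noise analysis

This section uses the cloud model behind the fit function, an ideal gas in ballistic expansion. We take $K\to\infty$ at fixed frequency ratios and fixed $N/K>\zeta(3)$.

### A. Joint statistics of the image and the thermal cloud

Let $\rho_0$ be the grand canonical state of the excited modes at zero chemical potential [2,3]. With deviations measured from the means in $\rho_0$, define

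$$q=\frac{\delta N_{\rm th}}{\sqrt K},\qquad e=\frac{\delta E}{k_BT\sqrt K},\qquad y_v=\frac{\delta Y_v}{\sqrt K}.$$

We allow any state proportional to $F(q,e)\rho_0$, with $F\ge0$ bounded and continuous, and place the remaining atoms in the ground state. The event $N_{\rm th}>N$ has vanishing probability and is discarded. In these states the thermal cloud is internally equilibrated, while the distribution of $N_{\rm th}$ and $E$ is left free. Full equilibrium corresponds to $F$ independent of $q$.

Two constants and two profiles are needed:

$$\kappa=\frac{\zeta(3)}{4\zeta(4)}\approx0.2777,\qquad V_0=\zeta(2)-3\kappa\zeta(3)\approx0.6437,$$

$$h_E=2g_2+ug_1,\qquad h_f=g_1-\kappa h_E .\tag{5}$$

The variable $f=q-\kappa e$ is the deviation of the thermal atom number from its microcanonical mean. With $V=\operatorname{Var}f$, the fundamental variance is $\Delta N_0^2=KV$.

**Result 1.** *For bounded, piecewise continuous weights that vanish near the origin, the limiting distribution and its first two moments are given by*

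$$y_v=G_vf+A_ve+\eta_v,\qquad G_v=\frac{\int vh_f}{V_0},\qquad A_v=\frac{\int vh_E}{12\zeta(4)} .\tag{6}$$

*The estimation errors $\eta_v$ are centred Gaussian variables, independent of $f$ and $e$, with covariance*

$$B_{vv'}=\int vv'g_1-V_0G_vG_{v'}-12\zeta(4)A_vA_{v'} .\tag{7}$$

This gives the atomic part of the covariance matrix of Ref. [9] without simulation. The profile $g_1$ accounts for shot noise and bunching together. The subtracted terms express the constraints of fixed $N_{\rm th}$ and $E$. In equilibrium $V=V_0$, which is the variance found in Ref. [3].

### B. Derivation

*Reduction to the trap.* The scaled coordinate after expansion follows from the scaled in-trap coordinate by an oscillator rotation through the angle $\arctan\omega_it$. This rotation leaves the state invariant, so we may set $t=0$.

The ground state $\phi_0$ has a width $O(K^{-1/6})$ in $\xi$, so $\|v\phi_0\|$ is exponentially small in $K^{1/3}$. Let $W$ be the restriction of $v$ to the excited states. Replacing $v$ by $W$ changes $Y_v$ by at most $3N\|v\phi_0\|\to0$.

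*Characteristic function.* On the excited states, let $\varepsilon$ be the excitation energy in units of $k_BT$. Set $\bar n=(e^\varepsilon-1)^{-1}$, $L=s_1+s_2\varepsilon$ and $\gamma=K^{-1/2}$. The trace formula for free bosons [20] gives

$$\operatorname{Tr}\big[\rho_0e^{i(s_1q+s_2e)}e^{iy_v}\big]=\frac{e^{-i\gamma\operatorname{Tr}\bar n(L+W)}}{\det(1-\Lambda)},\qquad\Lambda=\bar n\big(e^{i\gamma L}e^{i\gamma W}-1\big).\tag{8}$$

Since $v$ can be any linear combination of weights, this determines all joint distributions.

The number of excited states with $\varepsilon\le s$ is at most a constant times $Ks^3$, and the gap is of order $K^{-1/3}$. Hence

$$\operatorname{Tr}\bar n(1+\varepsilon)^3=O(K),\qquad\operatorname{Tr}\bar n^2(1+\varepsilon)^4=O(K),\qquad\|\bar n(1+\varepsilon)\|=O(K^{1/3}).$$

It follows that $\|\Lambda\|=O(K^{-1/6})$, while the Hilbert-Schmidt norm $\|\Lambda\|_2$ stays bounded.

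In the series $-\ln\det(1-\Lambda)=\sum_l\operatorname{Tr}\Lambda^l/l$, the terms with $l\ge3$ obey $|\operatorname{Tr}\Lambda^l|\le\|\Lambda\|^{l-2}\|\Lambda\|_2^2$, so their sum vanishes in the limit. We expand the first two terms to second order in $\gamma$, with an error $O(\gamma^3K)$. The logarithm of Eq. (8) becomes

$$-\frac1{2K}\operatorname{Tr}\big[\bar n(1+\bar n)(L^2+2LW)+\bar nW(1+\bar n)W\big]+o(1).\tag{9}$$

*Evaluation of the traces.* Expand $\bar n=\sum_{j\ge1}e^{-j\varepsilon}$ and $1+\bar n=\sum_{k\ge0}e^{-k\varepsilon}$, and put $l=j+k$. In the eigenbasis of $\varepsilon$, the weighted arithmetic-geometric mean inequality gives

$$0\le\operatorname{Tr}e^{-j\varepsilon}We^{-k\varepsilon}W\le\|W\|^2\operatorname{Tr}e^{-l\varepsilon}\le{\rm const}\times K/l^3 .$$

There are $l$ pairs $(j,k)$ for each $l$. The bound is therefore summable, and the limit can be taken term by term.

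For fixed $j,k$, restoring the ground state changes the trace by $O(1)$. The operator $e^{-j\varepsilon}$ then has the Gaussian Mehler kernel, whose width in the relative coordinate $\xi-\xi'$ is $O(K^{-1/3})$. Carrying out the Gaussian integrals gives

$$K^{-1}\operatorname{Tr}e^{-j\varepsilon}We^{-k\varepsilon}W\to l^{-2}\!\int v^2e^{-lu},\qquad K^{-1}\operatorname{Tr}e^{-l\varepsilon}W\to l^{-2}\!\int ve^{-lu}.$$

Factors of $\varepsilon$ follow by differentiation with respect to $l$. After summation, $(q,e,y_v)$ is asymptotically Gaussian in $\rho_0$, with covariance

$$\begin{pmatrix}\zeta(2)&3\zeta(3)&\int vg_1\\3\zeta(3)&12\zeta(4)&\int vh_E\\\int vg_1&\int vh_E&\int v^2g_1\end{pmatrix}.\tag{10}$$

Here $f$ and $e$ are uncorrelated, with variances $V_0$ and $12\zeta(4)$. Regression of $y_v$ on them yields Eqs. (6) and (7).

*Arbitrary preparation.* The factor $F$ commutes with $\rho_0$. It changes the distribution of $(q,e)$, but not that of $y_v$ at given $(q,e)$. Since $F$ is bounded and continuous, convergence in distribution carries over.

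The estimates leading to Eq. (9) also hold with a real exponent in any one of $q$, $e$ and $y_v$. Their fourth moments are thus bounded in $\rho_0$, and hence in $F\rho_0$. This gives convergence of the first two moments and completes the derivation.

### C. Response of the bimodal fit

The fit reproduces the profile $h_E$ exactly, so the weight in Eq. (4) has $A_v=\kappa$. It does not reproduce $g_1$. Inserting Eq. (4) into Eq. (6) gives the gain of $\hat N_0$,

$$G_0=1-\frac1{V_0}\int_{u<u_0}(g_1-\Pi g_1).\tag{11}$$

**Result 2.** *For every $u_0>0$ and all positive radial fit weights,*

$$0.311<G_0<1.\tag{12}$$

To prove this, we first show that $\varphi=g_2/g_1$ is increasing and strictly concave. Use $s=g_1(u)$, which decreases with $u$, as a variable, and let $b(s)=s/(e^s-1)$. Then $g_0=e^s-1$ and $g_2=\int_0^sb$, so that

$$\varphi'(u)=\frac{g_0g_2}{g_1^2}-1=\int_0^1\frac{b(\tau s)}{b(s)}\,d\tau-1 .$$

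The integrand exceeds one because $b$ decreases. It also increases with $s$, since

$$s\,\partial_s\ln\frac{b(\tau s)}{b(s)}=\frac s{1-e^{-s}}-\frac{\tau s}{1-e^{-\tau s}}>0 .$$

Thus $\varphi'$ is positive and strictly decreasing in $u$. Moreover, $\varphi(0^+)=0$ and $\varphi<1$, and $\varphi/u$ is strictly decreasing.

Write the fit residual as $g_1-\Pi g_1=g_1\theta$, with $\theta=1-\alpha_1\varphi-\alpha_2u$. By the normal equations, $\theta$ is orthogonal to both $\varphi$ and $u$ for a positive measure on the wings.

If $\theta$ had no sign change there, it could not be orthogonal to $u$. If it had a single sign change at $u_*$, it could not be orthogonal to $\varphi-u\varphi(u_*)/u_*$. It therefore has two zeros $u_a<u_b$ in the wings.

Strict concavity of $\varphi$ permits no further zero. Since $\theta(0^+)=1$, the residual is positive in the whole BEC region, and $G_0<1$.

For the lower bound, let $c_0+c_1u$ be the secant of $\varphi$ through $u_a$ and $u_b$. Both coefficients are positive, and $\Pi g_1/g_1=(\varphi-c_1u)/c_0$. For $u<u_0$,

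$$\frac{\Pi g_1}{g_1}-\frac{\varphi(u)}{\varphi(u_b)}=\frac{c_1\,[u_b\varphi(u)-u\varphi(u_b)]}{c_0\,\varphi(u_b)}>0 .$$

Hence $\Pi g_1>g_2$ in the BEC region. Since $g_1>g_2$ outside it, $\int vg_1>\zeta(3)$. This gives $G_0>\zeta(3)(1-3\kappa)/V_0>0.311$ and proves Eq. (12).

Table I lists values for uniform fit weights and $u_1\to\infty$. It includes the gain of the fitted thermal atom number, $G_{\rm th}=(\alpha_1+\alpha_2-3\kappa)\zeta(3)/V_0$. The entries follow from the double sums [21]

$$\int g_2^2=2\zeta(2)\zeta(3)-3\zeta(5),\qquad\int ug_1^2=\tfrac12\zeta(4),\qquad\int u^2g_1^2=8\zeta(5)-4\zeta(2)\zeta(3).$$

The part with $u<u_0$ is subtracted using $g_1=-\ln u+u/2-u^2/24+\dots$ and $g_2'=-g_1$.

**Table I.** Fit coefficients of $g_1$ and the resulting gains. The last column is the equilibrium variance of the statistic in Eq. (24), without detection noise.

| $u_0$ | $\alpha_1$ | $\alpha_2$ | $G_0$ | $G_0^2$ | $G_{\rm th}$ | $\operatorname{Var}Y_v/KV_0$ |
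|---|---|---|---|---|---|---|
| $\to0$ | 1.99 | −0.77 | 1 | 1 | 0.72 | 1.8 |
| 0.1 | 1.60 | −0.38 | 0.84 | 0.70 | 0.74 | 3.0 |
| 0.2 | 1.48 | −0.26 | 0.77 | 0.59 | 0.71 | 4.2 |
| 0.3 | 1.40 | −0.20 | 0.72 | 0.51 | 0.68 | 5.6 |

The reduced gain has a simple origin. At fixed energy, extra thermal atoms enter mainly low-lying modes, which are concentrated in the BEC region and are partly counted as condensate.

Earlier analyses add the fundamental variance to the estimation error with unit weight. Independently placed atoms give the error $B_{\rm ind}=\int v^2g_2-\zeta(3)$. Subtracting it from the microcanonical variance of $\hat N_0$ leaves, in units of $K$,

$$G_0^2V+B_{vv}-B_{\rm ind}=V_0+G_0^2(V-V_0)+\int(v^2-1)(g_1-g_2).\tag{13}$$

The last integrand is negative in the BEC region and positive where $v>1$. The reduced gain and the omitted bunching can thus compensate each other, and we do not claim that the value of Ref. [9] is low by $G_0^2$. However, any change of the fundamental variance is registered only with this factor.

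## IV. Removal of the system shift effect

### A. Limit of the correlation method

The *correlation method* subtracts a linear fit of $\hat N_0$ against $N$. By Eqs. (4) and (6), with $f$ independent of the preparation, it leaves the variance

$$K\big[G_0^2V+B_{vv}+\kappa^2\operatorname{Var}e_\perp\big],\tag{14}$$

where $e_\perp$ is the part of $e$ uncorrelated with $N$. The residuals determine only this sum, so a monitor of the energy is required.

Such a monitor has microcanonical fluctuations of its own, which are of the same order as the signal. We now show that they are fixed by mean values. No cloud model is used in the rest of this section, except for numerical examples.

### B. Sum rule for the trap energy

Consider the canonical state of the interacting gas at fixed $N$. Let $C(X,X')$ be the symmetrized covariance, and define

$$C_\perp(X,X')=C(X,X')-\frac{C(X,H)\,C(H,X')}{C(H,H)} .$$

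For a set $I$ of trap axes, let $U_I=\sum_{i\in I}U_i$. The derivative $\partial/\partial\ln\omega_I$ scales the frequencies in $I$ by a common factor. It is taken at constant entropy $S$, with the measured operator held fixed.

**Result 3.** *For any $N$, $T$ and interaction, and any observable $X$ of finite variance,*

$$C_\perp(X,U_I)=-\frac{k_BT}2\,\frac{\partial\langle X\rangle}{\partial\ln\omega_I}\bigg|_S+\Delta(X,U_I).\tag{15}$$

*The remainder obeys*

$$0\le\Delta(U_I,U_I)\le\mathcal E_I\equiv\frac{\hbar^2}{6k_BT}\sum_{i\in I}\omega_i^2\langle U_i\rangle,\qquad\Delta(X,U_I)^2\le\mathcal E_I\,C_\perp(X,X).\tag{16}$$

For the derivation, let $p_k$ be the Gibbs weights, $\beta=1/k_BT$ and $z_{kl}=\beta(E_k-E_l)/2$. With $\delta X=X-\langle X\rangle$,

$$C(X,X')=\tfrac12\sum_{k,l}(p_k+p_l)\,\delta X_{kl}\,\delta X'_{lk}.$$

Let $D$ be the same sum with the extra factor $\tanh z_{kl}/z_{kl}$, and define $\Delta=C-D$. The form $\Delta$ is positive semidefinite and bounded above by $C$. It vanishes if one argument is $H$.

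Scaling the frequencies adds $2U_I\,d\ln\omega_I$ to $H$. First-order perturbation theory for the Gibbs state gives

$$d\langle X\rangle=-2\beta D(X,U_I)\,d\ln\omega_I-C(X,H)\,d\beta .$$

The entropy changes by $k_B\beta\operatorname{Tr}(H\,d\rho)$. It is therefore constant when the expression above vanishes for $X=H$. Eliminating $d\beta$ with this condition yields Eq. (15).

The inequality $z\coth z\le1+z^2/3$ is equivalent to $1-\tanh z/z\le\frac13z\tanh z$. Together with $(p_k+p_l)\tanh z_{kl}=p_l-p_k$, it gives

$$\Delta(U_I,U_I)\le\frac\beta{12}\sum_{k,l}(p_l-p_k)(E_k-E_l)\,|(U_I)_{kl}|^2=\frac\beta{12}\big\langle[U_I,[H,U_I]]\big\rangle .$$

The interaction commutes with $U_I$, so the double commutator equals $2\hbar^2\sum_{i\in I}\omega_i^2U_i$. This proves the first bound in Eq. (16).

The second bound follows from the Cauchy-Schwarz inequality for $\Delta$. Indeed, $\Delta(X,X)=\Delta(X-cH,X-cH)\le C(X-cH,X-cH)$ for every $c$, and the minimum over $c$ is $C_\perp(X,X)$.

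Two monitors $M$ are of practical interest. One is the axial trap energy $U_z$, with $I=\{z\}$. The other is the release energy $Q=H-U$, with $I$ containing all axes, for which $C_\perp(X,Q)=-C_\perp(X,U)$. In both cases Result 3 gives

$$0\le C_\perp(M,M)-\chi_M\le\mathcal E_I,\qquad\chi_M=\frac{k_BT}2\left|\frac{\partial\langle M\rangle}{\partial\ln\omega_I}\right|_S .\tag{17}$$

### C. Microcanonical variance from measured quantities

We now make one approximation, the linearization of Ref. [14]:

**(L)** Over the range of $N$ and $E$ covered by the preparation, and by the canonical state at the same mean values, the microcanonical means are linear and the microcanonical covariances are constant.

The correlation method likewise relies on linear means. For smooth extensive quantities and spreads of order $\sqrt N$, the neglected terms have relative order $N^{-1/2}$. The condition fails for a data set that straddles the phase transition.

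Under (L), the canonical state obeys

$$C(X,X')=\operatorname{Cov}_{\rm mc}(X,X')+\frac{\partial\bar X}{\partial E}\frac{\partial\bar X'}{\partial E}\,C(H,H),\qquad C(X,H)=\frac{\partial\bar X}{\partial E}\,C(H,H).$$

Hence $C_\perp=\operatorname{Cov}_{\rm mc}$. Provided $\partial\bar M/\partial E\ne0$, we can also write

$$\bar X={\rm const}+a_NN+a_M\bar M .\tag{18}$$

The slopes $a_N$ and $a_M$ are measured by varying two settings of the sequence, such as the stabilized atom number and the final radio frequency.

**Result 4.** *Under (L), for any interaction and any preparation distribution,*

$$\boxed{\;\operatorname{Var}_{\rm mc}X=\operatorname{Var}X-\operatorname{Var}(a_NN+a_MM)+a_M^2\chi_M+r,\qquad0\le r\le a_M^2\mathcal E_I .\;}\tag{19}$$

To see this, apply Eq. (2) to $a_NN+a_MM$. By Eq. (18), its preparation noise equals that of $X$. Its microcanonical variance is $a_M^2C_\perp(M,M)$, which is given by Eq. (17). Subtracting the result from Eq. (2) for $X$ gives Eq. (19).

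Apart from the bounded remainder, the right side contains only measured variances, slopes of mean values and the temperature. It can be evaluated at a single temperature, with no assumption on the temperature dependence of the signal.

If $X$ and $Q$ are obtained in the same run, the preparation noise can also be cancelled shot by shot. The combination $X-a_NN-a_QQ$ has a constant microcanonical mean. Its covariance with $X$ is therefore $\operatorname{Var}_{\rm mc}X-a_QC_\perp(X,Q)$, and Result 3 gives

$$\operatorname{Var}_{\rm mc}X=\operatorname{Cov}(X,\,X-a_NN-a_QQ)+\frac{a_Qk_BT}2\frac{\partial\langle X\rangle}{\partial\ln\omega}\bigg|_S+r',\tag{20}$$

with $r'^2\le a_Q^2\,\mathcal E_I\operatorname{Var}_{\rm mc}X$. The derivative is well defined for any observable of the expanded cloud with a fixed image analysis, because the expansion is governed by $Q$ alone.

### D. Implementation and size of the corrections

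The monitor $U_z$ is the axial second moment of an in-trap image. Equation (19) does not require it to be recorded together with $X$, so separate runs of the same sequence suffice. The quantity $\chi_M$ follows from the mean cloud size after a slow change of $\omega_z$.

The monitor $Q$ requires a far-field image, in which $Q_i=(m/2t^2)\sum_jr_{j,i}^2$ for a repulsive gas. The axial expansion of Ref. [9], with $\omega_zt\approx3.7$, does not fully reach this limit.

For $\omega_x=\omega_y$, a side view gives $2Q_x+Q_z=Q+(Q_x-Q_y)$. The last term is odd under the exchange of $x$ and $y$, and hence uncorrelated with $N$ and $Q$. In Eq. (19), its variance must be measured in an axial view and subtracted. In Eq. (20), it drops out if $X$ is symmetric under this exchange, as the true condensate number is.

The ideal gas provides a check. There, $\langle U_i\rangle=\zeta(4)Kk_BT/2$, and an adiabatic change keeps $K$ constant. This gives

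$$\chi_{U_z}=\tfrac5{12}\zeta(4)K(k_BT)^2,\qquad\chi_Q=\tfrac34\zeta(4)K(k_BT)^2 .$$

Formally inserting $v=\xi_z^2/2$ into Eq. (10) and conditioning on $e$ gives $(\frac34-\frac13)\zeta(4)$, in agreement with the first value.

For $X=N_0$, the ideal-gas slopes are $a_{U_z}=-6\kappa/k_BT$ and $a_Q=-2\kappa/k_BT$. Then $a_M^2\chi_M$ equals $1.9\,KV_0$ and $0.39\,KV_0$, respectively. With 1000 runs, these intrinsic fluctuations of the monitor contribute statistical errors of about 9% and 2% of the signal. Preparation and detection noise add to these errors.

The largest cloud of Ref. [8] has $T=213$ nK, radial and axial frequencies of 92.5 Hz and 17.3 Hz, and $K\approx5.9\times10^5$. With the ideal-gas slopes, the bound on $r$ is below 20 for either monitor. This is negligible compared with a variance of $3.7\times10^5$.

## V. Complete fluctuation and noise analysis

### A. Combination of contributions

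If the condensate is counted directly, Eq. (19) or (20) gives $\Delta N_0^2$ for the interacting gas without further input.

For the bimodal fit, Eq. (19) gives the microcanonical variance of $\hat N_0$, again for any interaction. Converting it to $\Delta N_0^2$ necessarily involves a cloud model, because $\hat N_0$ does not respond to an exchange of atoms within the BEC region. For the model of Sec. III, the conversion is

$$\Delta N_0^2=\frac{\operatorname{Var}_{\rm mc}\hat N_0-KB_{vv}}{G_0^2},\tag{21}$$

with $B_{vv}$ and $G_0$ from Eqs. (7) and (11). No parameter is adjusted.

### B. Optimal statistic for existing images

Within the model of Sec. III, the system shift effect can also be removed without a monitor. We consider pixel weights that are constant in the BEC region and vanish for $u>u_1$. Uncorrelated pixel noise adds $K\sigma\int v^2$ to the variance, where $\sigma$ is a calibrated constant.

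Insensitivity to $N$ requires a zero weight in the BEC region. By Eq. (6), insensitivity to $E$ and unit gain require

$$\int vh_E=0,\qquad\int vg_1=V_0 .\tag{22}$$

For every preparation, such a statistic has the variance $K[V-V_0+\int v^2(g_1+\sigma)]$.

**Result 5.** *With all integrals taken over the wings, let*

$$\lambda=\frac{\int g_1h_E/(g_1+\sigma)}{\int h_E^2/(g_1+\sigma)},\qquad J=\int\frac{(g_1-\lambda h_E)^2}{g_1+\sigma}.$$

*Among the weights obeying Eq. (22), the variance is smallest for*

$$v_*=\frac{V_0}J\,\frac{g_1-\lambda h_E}{g_1+\sigma},\qquad\Delta N_0^2=\operatorname{Var}Y_{v_*}-KB_*,\qquad B_*=\frac{V_0^2}J-V_0 .\tag{23}$$

Indeed, Eq. (22) and the Cauchy-Schwarz inequality give

$$V_0^2=\Big[\int v\,(g_1-\lambda h_E)\Big]^2\le J\int v^2(g_1+\sigma).$$

The weight $v_*$ attains equality, and it satisfies Eq. (22) by the choice of $\lambda$.

The sample variance of $Y_{v_*}$ is also optimal among nonlinear analyses of the runs. Consider any finite list of the admitted statistics in the limiting model, with independent Gaussian $f$, $e$ and $N$. Let $\Sigma$ be their covariance in units of $K$, and $\mathbf G$ their vector of gains.

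The Fisher information for $V$ is $\frac12(\mathbf G^T\Sigma^{-1}\mathbf G)^2$ per run. The quantity $(\mathbf G^T\Sigma^{-1}\mathbf G)^{-1}$ is the smallest variance of a combination with unit gain. As the preparation noise grows, it tends to the minimum over combinations obeying Eq. (22), which is at least $V+B_*$.

By the Cramér-Rao bound, an unbiased estimator of $V$ from $n$ runs therefore has a worst-case variance of at least $2(V+B_*)^2/n$. The sample variance of $Y_{v_*}$ achieves $2(V+B_*)^2/(n-1)$ for every preparation.

A simple weight shows the precision that is available. For $\sigma=0$ and $u_1\to\infty$, let $\ell_k$ be the value of $g_k$ at $u_0$. Equation (22) is then satisfied by

$$v\propto1-\frac{u-u_0}{\tau_0},\qquad\tau_0=\frac{4\ell_4+u_0\ell_3}{3\ell_3+u_0\ell_2}.\tag{24}$$

Its equilibrium variance is

$$\frac{\operatorname{Var}Y_v}{KV_0}=V_0\,\frac{\ell_2-2\ell_3/\tau_0+2\ell_4/\tau_0^2}{(\ell_2-\ell_3/\tau_0)^2},$$

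which is listed in Table I. For $u_0=0.1$ and 1000 runs, the statistical error of $\Delta N_0^2$ is about 13% before detection noise is included. The statistic does not use the measured total atom number and inherits no error from it.

## VI. Conclusion

The system shift effect can be determined from measured quantities instead of being fitted. Equation (19) gives the microcanonical variance of any observable of a harmonically trapped, equilibrated gas, whatever the interaction strength. It requires the linearization (L), and its quantum correction is bounded at finite atom number. The preparation noise parameter, the semi-ideal model and the assumed temperature dependence of Ref. [9] are no longer needed for this step.

For the ideal gas, the estimation errors follow in closed form and include the bunching omitted from the earlier simulation. The standard fit registers a change of the fundamental variance with a factor $G_0^2<1$, which lies between 0.5 and 0.7 for the finite BEC regions in Table I. The statistic of Eq. (23) restores unit gain and rejects preparation noise at the smallest possible statistical cost.

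We do not give a revised experimental value, since this requires the raw images or a monitor measurement. Results 1, 2 and 5 are large-$N$ statements about the ideal gas, and interactions and finite size will modify their coefficients [6,11]. Results 3 and 4 do not depend on this cloud model.

## VII. Outlook

The most direct application is to record the in-trap axial size and its adiabatic response alongside a fluctuation measurement. This would determine the energy spread of the preparation and show how close it is to a microcanonical one. Existing images can be re-evaluated with Eq. (23), after adapting the integrals to the actual fit regions.

On the theoretical side, the gain and the estimation error remain to be calculated for an interacting expansion. The anomalous fluctuations predicted in Ref. [4] arise from low-lying modes that overlap with the condensate, and a fit to the wings may largely miss them. Combining Eq. (20) with a direct count of the condensate, for example after the Bragg separation proposed in Ref. [9], offers a way to search for them.

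## References

[1] R. M. Ziff, G. E. Uhlenbeck, and M. Kac, Phys. Rep. **32**, 169 (1977).

[2] H. D. Politzer, Phys. Rev. A **54**, 5048 (1996).

[3] P. Navez, D. Bitouk, M. Gajda, Z. Idziaszek, and K. Rzążewski, Phys. Rev. Lett. **79**, 1789 (1997).

[4] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **80**, 5040 (1998).

[5] M. B. Kruk *et al.*, *On the fluctuations of the number of atoms in the condensate*, arXiv:2502.10880.

[6] S. Augustynowicz *et al.*, *Ensemble-dependent condensate statistics and correlations in an ideal Bose gas*, arXiv:2610.36118.

[7] M. A. Kristensen *et al.*, Phys. Rev. Lett. **122**, 163601 (2019).

[8] M. B. Christensen *et al.*, Phys. Rev. Lett. **126**, 153601 (2021).

[9] T. Vibel *et al.*, *Atom Number Fluctuations in Bose Gases – Statistical analysis of parameter estimation*, arXiv:2403.15047.

[10] M. Naraschewski and D. M. Stamper-Kurn, Phys. Rev. A **58**, 2423 (1998).

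[11] R. M. F. Andersen *et al.*, *Cloud parameter estimation for interacting BEC after time-of-flight*, arXiv:2601.10415.

[12] S. V. Tarasov, Vl. V. Kocharovsky, and V. V. Kocharovsky, *Bose-Einstein condensate fluctuations versus an interparticle interaction*, arXiv:2007.15753.

[13] A. Negretti, C. Henkel, and K. Mølmer, *Quantum fluctuations in the image of a Bose gas*, arXiv:0807.0751.

[14] J. L. Lebowitz, J. K. Percus, and L. Verlet, Phys. Rev. **153**, 250 (1967).

[15] R. M. Wilcox, Phys. Rev. **174**, 624 (1968).

[16] A. B. Harris, J. Math. Phys. **8**, 1044 (1967); H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).

[17] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **106**, 225301 (2011).

[18] S.-G. Peng, J. Min, and K. Jiang, *Breathing Modes as a Probe of Energy Fluctuations in a Unitary Fermi Gas*, arXiv:2604.06594.

[19] S. Jaiswal and A. Jaiswal, *Equilibrium Statistics as Conditional Laws and Conservation-Induced Correlations*, arXiv:2606.29050.

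[20] I. Klich, *Full counting statistics: An elementary derivation of Levitov's formula*, arXiv:cond-mat/0209642.

[21] L. Tornheim, Am. J. Math. **72**, 303 (1950).
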